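\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fr}{\mathfrak}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\Large\bf Skew orthogonal polynomials and the hard edge of the non-Hermitian classes BDI, CI, DIII and CII}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The ten non-Hermitian Altland--Zirnbauer classes are the classical Lie algebras. In four of them the origin lies on two symmetry axes of the spectrum, and the eigenvalue statistics there have been known only from simulations. We compute the joint eigenvalue probability density function for a Gaussian element of an arbitrary real semisimple Lie algebra. For $\fr{sp}(2n,\R)$, $\fr o(n,n)$, $\fr o^*(2n)$ and $\fr{sp}(n/2,n/2)$ it defines a Pfaffian point process. The associated skew inner product is conserved under a heat flow in the non-Hermiticity parameter, and this gives the skew orthogonal polynomials as Gaussian averages of Laguerre polynomials. We then obtain the limit at the origin of all correlations between real, imaginary and complex eigenvalues in each of the four classes.
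\end{abstract}

\section{Introduction}

A non-Hermitian matrix may be required to be real or quaternionic, and it may be required to be anti-self-adjoint with respect to a bilinear or sesquilinear form. The ten possibilities are the non-Hermitian Altland--Zirnbauer classes, which form part of the 38-fold classification of \cite{KSUS}. As sets of matrices they are the classical Lie algebras:
$$
\begin{array}{ccccc}
{\rm A}&{\rm AI}&{\rm AII}&{\rm D}&{\rm C}\\
\fr{gl}(n,\mathbb C)&\fr{gl}(n,\R)&\fr{gl}(n,\mathbb H)&\fr o(n,\mathbb C)&\fr{sp}(2n,\mathbb C)\\[6pt]
{\rm AIII}&{\rm BDI}&{\rm CI}&{\rm DIII}&{\rm CII}\\
\fr u(p,q)&\fr o(p,q)&\fr{sp}(2n,\R)&\fr o^*(2n)&\fr{sp}(p,q).
\end{array}
$$
Each carries a Gaussian measure, whose eigenvalues form a point process in the plane.

The first three are the Ginibre ensembles \cite{Gi65}. In the real case the eigenvalue probability density function (PDF) was found in \cite{LS91,Ed97} and the correlations in \cite{FN07,BS09}; for the quaternion correlations see \cite{Ka02}. In the complex algebras D and C, triangularization works as it does in class A and leads to determinantal processes. Class AIII is the matrix model of the Wilson Dirac operator, solved by Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ12,Ki12}. Their work is the closest precedent for ours.

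Our subject is the remaining four classes. Here the spectrum is symmetric about both coordinate axes, and eigenvalues lie on one or both axes with positive probability. Following a question of Lamacraft, Beenakker et al.\ \cite[Appendix A]{Be13} simulated class CI, the real Hamiltonian matrices, and plotted the eigenvalue density on and near the axes. Xiao, Shindou and Kawabata \cite{XSK24} showed numerically that the statistics at the origin, which they call the hard edge, detect the symmetry class of chaotic open quantum systems. Among their principal examples are BDI and CII. Recent analytic work gives hard edge densities for the seven classes with a hard edge and a rotation invariant spectrum \cite{CXLR26}, and the eigenvalue PDFs of complex symmetric and self-dual matrices \cite{XCR26}. These results do not include BDI, CI, DIII or CII. To our knowledge the hard edge statistics of these four classes have not been determined, even at the level of the one-point function. We determine all their correlation functions.

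The method comes from Forrester and Nagao's solution of the partly symmetric real Ginibre ensemble \cite{FN08}. They vary the relative weight of the symmetric and anti-symmetric parts of the matrix, which only multiplies the density by a function of the eigenvalues. They then show by partial integration that the skew inner product of suitably scaled Hermite polynomials is, up to a constant factor, independent of this weight. We interpret this as a conservation law for a heat flow on the Lie algebra. In that form it applies to the more complicated skew inner products met here. It transfers both the skew orthogonal polynomials and the large $n$ limit to the Hermitian end of the flow.

Section 2 gives the eigenvalue PDF for every real semisimple Lie algebra (Theorem \ref{t1}), using a formula of Duflo, Heckman and Vergne \cite{DHV84}, and puts it in Pfaffian form for the four classes. Section 3 deduces Pfaffian formulas for the correlations. The conservation law and the skew orthogonal polynomials are the content of Section 4. The main result, the hard edge limit of all correlations, is Theorem \ref{t3} in Section 5. As an example, in units in which the bulk density is $1/2\pi$, the limiting density of complex eigenvalues at $x+iy$ with $x,y>0$ is
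$$
\frac{\erfc y}{2\sqrt\pi}\Big(ye^{y^2}\erf x\pm xe^{-x^2}\erfi y\Big),
$$
with the upper sign in class BDI and the lower sign in class CI. Theorem \ref{t1} allows any signature $(p,q)$. For the correlations we take $p=q$, with $\fr o(n+1,n)$ covered by Corollary \ref{dual}. We do not consider non-Gaussian entries.

\section{The ensembles and their eigenvalue PDFs}

\subsection{A general real semisimple Lie algebra}

Let $\mathsf G$ be a closed group of complex matrices with finitely many components, stable under $X\mapsto X^*$, whose Lie algebra $\fr g$ is semisimple. Let $\mathsf K$ be its subgroup of unitary matrices. Write $\fr g=\fr k\oplus\fr p$ for the splitting into anti-Hermitian and Hermitian parts. All lengths and volumes refer to $\langle X,Y\rangle=\frac12{\rm Re\,Tr}\,XY^*$. The quadratic form
$$
B(X)=\tfrac12{\rm Re\,Tr}\,X^2=|X_{\fr p}|^2-|X_{\fr k}|^2
$$
is invariant under conjugation by $\mathsf G$.

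Fix $t>0$. With $S$ and $A$ independent standard Gaussian vectors in $\fr p$ and $\fr k$, the ensemble is
\begin{equation}\label{ens}
X=\sqrt{1+t}\,(S+\sqrt t\,A).
\end{equation}
The value $t=1$ gives the isotropic Gaussian measure on $\fr g$, and $t\to0$ is the Hermitian limit. The parameter of \cite{FN08} is $\tau=(1-t)/(1+t)$. For a Euclidean space $V$ put $\gamma^V(v)=(2\pi t)^{-\dim V/2}e^{-|v|^2/2t}$, and write $\gamma=\gamma^{\R}$. The law of (\ref{ens}) is proportional to
\begin{equation}\label{tilt}
e^{-B(X)/2(1+t)}\mu_t(dX),\qquad \mu_t(dX):=\gamma^{\fr k}(X_{\fr k})\,dX .
\end{equation}
As in \cite{LS91,FN08}, the first factor depends on the eigenvalues alone. It therefore suffices to study $\mu_t$.

Almost every $X$ is conjugate to a regular element of one of finitely many Cartan subalgebras $\fr h=\fr t\oplus\fr a$, with $\fr t\subset\fr k$ and $\fr a\subset\fr p$. Let $\Delta$ be the product of the positive roots of $\fr h$. A root is called imaginary if it has the form $H\mapsto i\langle\alpha,H\rangle$ with $\alpha\in\fr t$, and we then identify it with $\alpha$. It is compact or noncompact according as its root space lies in $\fr k_{\mathbb C}$ or $\fr p_{\mathbb C}$. Define
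$$
D_\alpha=-\partial_\alpha,\qquad D_\alpha^{-1}f(\lambda)=\int_0^\infty f(\lambda+s\alpha)\,ds .
$$
The vectors $\alpha$ in any one formula will lie in an open half space. On smooth functions that decay rapidly, with their derivatives, in every translate of the cone which these vectors generate, the $D_\alpha$ are commuting invertible operators. Rational identities between them may therefore be used freely.

\begin{thm}\label{t1}
Let $\mathsf K_{\fr h}$ be the normalizer of $\fr h$ in $\mathsf K$. If $u\ge0$ is $\mathsf G$-invariant and vanishes outside the conjugates of $\fr h$, then
\begin{equation}\label{pdf}
\int_{\fr g}u\,d\mu_t=\frac{\vol\mathsf K}{\vol\mathsf K_{\fr h}}\int_{\fr h}u(H)\,|\Delta(H)|
\Big(\prod_{\alpha\ {\rm compact}}\frac{D_\alpha}{2\pi}\prod_{\alpha\ {\rm noncompact}}\frac{2\pi}{D_\alpha}\ \gamma^{\fr t}\Big)(H_{\fr t})\,dH .
\end{equation}
The products run over the imaginary roots with $\langle\alpha,H\rangle>0$.
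\end{thm}

\noindent{\it Proof.}\quad
Let the two products have $c$ and $r$ factors respectively. Write $\Delta_{\rm c}$ for the product of the $c$ linear forms $\langle\alpha,\cdot\rangle$ with $\alpha$ compact.

Suppose first that $\fr a=0$. The theorem of Duflo, Heckman and Vergne \cite{DHV84} describes the projection to $\fr k$ of the invariant measure on the orbit of a regular $H\in\fr t$. It states that there is a constant $C(H)$ such that, for all rapidly decreasing $\mathsf K$-invariant functions $\phi$ on $\fr k$,
\begin{equation}\label{dhv}
\int_{\mathsf K\backslash\mathsf G}\phi\big((\Ad_gH)_{\fr k}\big)\,dg
=C(H)\int_{\R_+^r}(\Delta_{\rm c}\phi)\Big(H+\sum_{\alpha\ {\rm noncompact}}s_\alpha\alpha\Big)\,ds .
\end{equation}
To find $C(H)$ in our normalization, take $\phi(Y)=e^{-(|Y|^2-|H|^2)/2\delta}$ and let $\delta\to0$. Write $g=e^Z$ with $Z\in\fr p$. By the invariance of $B$ the integrand on the left is $\exp(-|\sinh({\rm ad}\,Z)H|^2/2\delta)$. The space $\fr p$ is the orthogonal sum of $r$ planes, on which $|[Z,H]|=\langle\alpha,H\rangle|Z|$. By Laplace's method the two sides are asymptotic to
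$$
\prod_{\alpha\ \rm noncompact}\frac{2\pi\delta}{\langle\alpha,H\rangle^2}
\qquad{\rm and}\qquad
C(H)\Delta_{\rm c}(H)\prod_{\alpha\ \rm noncompact}\frac{\delta}{\langle\alpha,H\rangle}.
$$
Hence $C(H)=(2\pi)^r/|\Delta(H)|$. On $\fr t$ we have $\gamma^{\fr k}=(2\pi t)^{-c}\gamma^{\fr t}$. Since $\Delta_{\rm c}$ is a harmonic polynomial, $\Delta_{\rm c}\gamma^{\fr t}=t^c\prod_{\rm compact}D_\alpha\,\gamma^{\fr t}$. Thus for $\phi=\gamma^{\fr k}$ the integral (\ref{dhv}) is the bracket in (\ref{pdf}) divided by $|\Delta(H)|$.

The general case reduces to this one by the Lie algebra form of the Schur decomposition; see \cite{Kn86} for the structure theory used. Weyl's integration formula gives
\begin{equation}\label{weyl}
\int u\,d\mu_t=\frac1{\vol\mathsf K_{\fr h}}\int_{\fr h}u(H)|\Delta(H)|^2\int_{\mathsf G/\exp\fr a}\gamma^{\fr k}\big((\Ad_gH)_{\fr k}\big)\,dg\,dH .
\end{equation}
Choose a parabolic subalgebra $\fr m\oplus\fr a\oplus\fr n$, where $\fr m\oplus\fr a$ is the centralizer of $\fr a$. Then $\fr t$ is a Cartan subalgebra of $\fr m$. Its roots are the imaginary roots, and we write $\Delta_{\fr m}$ for the product of the positive ones. Modulo $\exp\fr a$ one has uniquely $g=k\nu m$, with $k\in\mathsf K$, $\nu\in\exp\fr n$ and $m\in\exp(\fr m\cap\fr p)$. Since $|Z_{\fr p}|=|Z_{\fr k}|=|Z|/\sqrt2$ for $Z\in\fr n$, the measure is $2^{-\dim\fr n/2}dk\,d\nu\,dm$, where $dm$ is the Riemannian volume on the symmetric space of $\fr m$.

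Put $Y=\Ad_mH$. The map $\nu\mapsto Z=\Ad_\nu Y-Y$ is a diffeomorphism onto $\fr n$ with constant Jacobian $|\Delta(H)/\Delta_{\fr m}(H)|$. Also $Z\mapsto Z_{\fr k}$ maps $\fr n$ onto the orthogonal complement of $\fr m\cap\fr k$ in $\fr k$, with Jacobian $2^{-\dim\fr n/2}$. The Gaussian integral over $Z_{\fr k}$ equals one, so the inner integral in (\ref{weyl}) is
$$
\vol\mathsf K\,\Big|\frac{\Delta_{\fr m}(H)}{\Delta(H)}\Big|\int\gamma^{\fr m\cap\fr k}\big((\Ad_mH_{\fr t})_{\fr k}\big)\,dm .
$$
The centre of $\fr m$ lies in $\fr t$ and contributes only its Gaussian factor. The first case, applied to $[\fr m,\fr m]$, now gives (\ref{pdf}). \hfill$\square$

\subsection{The four classes}

From now on $\mathsf G$ is the full isometry group of one of the following forms.
$$
\begin{array}{llllc}
{\rm class}&\fr g&{\rm space}&{\rm form}&\sigma\\ \hline
{\rm CI}&\fr{sp}(2n,\R)&\R^{2n}&\text{symplectic}&1\\
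{\rm BDI}&\fr o(n,n)&\R^{2n}&\text{symmetric, signature }(n,n)&0\\
{\rm DIII}&\fr o^*(2n)&\mathbb H^n&\text{skew-Hermitian}&0\\
{\rm CII}&\fr{sp}(n/2,n/2)&\mathbb H^n&\text{Hermitian, signature }(n/2,n/2)&1
\end{array}
$$
We call the first two the real classes and the last two the quaternion classes. We take $n$ even until Section \ref{odd}.

As a complex $2n\times2n$ matrix, $X$ almost surely has distinct eigenvalues $\pm z_1,\dots,\pm z_n$, and
$$
B(X)=\sum_j z_j^2,\qquad \Delta=\prod_j(2z_j)^\sigma\prod_{i<j}(z_j^2-z_i^2).
$$
The space splits into $X$-invariant blocks, orthogonal for the form, which are of three kinds.

A real block has eigenvalues $\pm x$ with $x\in\Omega_{\rm r}=(0,\infty)$, and occurs only in the real classes. A complex block has eigenvalues $\pm z,\pm\bar z$ with $z=x+iy$ in the open first quadrant $\Omega_{\rm c}$. An imaginary block has eigenvalues $\pm iy$ with $y>0$, and carries a sign $\epsilon$, its Krein signature. In BDI and CII the form is definite on such a block and $\epsilon$ is its sign; the two signs then occur equally often. In CI and DIII the block is $\epsilon y$ times the generator of $\fr u(1)$ determined by the form. We label an imaginary block by $(y,\epsilon)\in\Omega_{\rm i}=(0,\infty)\times\{\pm\}$.

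Put $\Omega_{\rm a}=\Omega_{\rm r}\cup\Omega_{\rm i}$, omitting $\Omega_{\rm r}$ in the quaternion classes, and put $\Omega=\Omega_{\rm a}\cup\Omega_{\rm c}$. Integration over $\Omega_{\rm i}$ includes the sum over $\epsilon$. For an entire function with $F(-z)=(-1)^\sigma F(z)$ we set
$$
F(\xi):=i^{-\sigma}F(iy)\qquad{\rm when}\ \xi=(y,\epsilon).
$$

Let $e(y)=\int_y^\infty\gamma=\frac12\erfc(y/\sqrt{2t})$, and let
\begin{equation}\label{w}
w(y)=2\erfc(y/\sqrt t)\quad\text{(real classes)},\qquad
w(y)=\frac{2y\,e^{-y^2/t}}{t\sqrt{\pi t}}\quad\text{(quaternion classes)}.
\end{equation}
We define an anti-symmetric function $\cE$ on $\Omega_{\rm a}^2$. For real points $\cE(x,x')=\sgn(x'-x)$. For mixed points $\cE((y,\epsilon),x)$ equals $e(y)$ in CI and $0$ in BDI. For imaginary points with $y>y'$, put $D=-\partial_y$ and $D'=-\partial_{y'}$. Then $\cE((y,\epsilon),(y',\epsilon'))$ is the result of applying to $\gamma(y)\gamma(y')$ the operator
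\begin{equation}\label{E}
\begin{aligned}
&{\rm CI}:\ \frac1{DD'}\,\frac{\epsilon D-\epsilon'D'}{\epsilon D+\epsilon'D'},
&\qquad&{\rm BDI}:\ \frac{4\delta_{\epsilon,-\epsilon'}}{D^2-D'^2},\\
&{\rm DIII}:\ \frac{\epsilon D-\epsilon'D'}{\epsilon D+\epsilon'D'},
&&{\rm CII}:\ \frac{4\delta_{\epsilon,-\epsilon'}DD'}{D^2-D'^2}.
\end{aligned}
\end{equation}
Here $D$, $D'$ and $D\pm D'$ are inverted as in Theorem \ref{t1}. In BDI, for example, the result is $\frac12\delta_{\epsilon,-\epsilon'}\erfc\frac{y-y'}{2\sqrt t}\erfc\frac{y+y'}{2\sqrt t}$. In every class it is bounded by a polynomial times $\gamma(y)\gamma(y')$.

\begin{prop}\label{p1}
Under $\mu_t$, the configurations consisting of $\xi_1,\dots,\xi_k\in\Omega_{\rm a}$ and $z_1,\dots,z_m\in\Omega_{\rm c}$, with $k+2m=n$, have density
\begin{equation}\label{pf}
\frac{C_n}{k!\,m!}\Pf[\cE(\xi_i,\xi_j)]\prod_{j=1}^m iw({\rm Im}\,z_j)\,
\det\big[F_l(\xi_1),\dots,F_l(\xi_k),F_l(z_1),F_l(\bar z_1),\dots,F_l(\bar z_m)\big]_{l=0}^{n-1}.
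\end{equation}
Here $F_l(z)=z^{2l+\sigma}$, and $C_n>0$ depends on neither $k$ nor $t$.
\end{prop}

\noindent{\it Proof.}\quad
The expression is symmetric in the $\xi_j$. List first the $b$ imaginary points, with $y_1>\dots>y_b$, and then the real points in increasing order. The squares of these eigenvalues increase, so $i^m$ times the determinant is $2^{-\sigma n}|\Delta|$.

The group $\mathsf K_{\fr h}$ is generated by the permutations of like blocks and the normalizers of the single blocks. The permutations account for passing to unordered configurations. The single blocks contribute to $dH/\vol\mathsf K_{\fr h}$ as follows.
\begin{itemize}
\item A real block has a normalizer of order $4$ and two parameter values $\pm x$. It contributes $dx/2$.
\item A complex block has volume element $2\,dx\,dy$ and four parameter values. Its normalizer consists of four circles of length $2\pi\sqrt2$. It contributes $dx\,dy/(\sqrt2\pi)$.
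\item An imaginary block of given sign has normalizer $U(1)$ and one parameter value in CI and DIII. Both are doubled in BDI and CII. It contributes $dy/2\pi$.
\end{itemize}
Multiply the density by $2^n$ in the real classes and by $(2\pi)^n$ in the quaternion classes, and share this factor equally among $z_1,\dots,z_n$. A real point then has weight $1$.

A complex block has the coordinate $\sqrt2y$ on $\fr t$ and one positive imaginary root, for which $D_\alpha=-\partial_y$. This is a noncompact root of $\fr{gl}(2,\R)$ in the real classes, and a compact root of $\fr{gl}(1,\mathbb H)$ in the quaternion classes. Applying the corresponding factor of (\ref{pdf}) to $\gamma(\sqrt2y)$ gives the weight $w(y)$.

The other positive imaginary roots are $y_i\pm y_j$ for $i<j$, together with $2y_i$ if $\sigma=1$. In CI and DIII the compact ones are $y_i-\epsilon_i\epsilon_jy_j$. In BDI and CII the roots $y_i\pm y_j$ are compact exactly when $\epsilon_i=\epsilon_j$, so among them the noncompact roots outnumber the compact ones by $b$. In CII the roots $2y_i$ are compact. The operator acting on $\prod_j\gamma(y_j)$ is therefore
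\begin{equation}\label{ops}
\prod_jD_j^{-\sigma}\prod_{i<j}\frac{\epsilon_iD_i-\epsilon_jD_j}{\epsilon_iD_i+\epsilon_jD_j}\quad{\rm(CI,\ DIII)},\qquad
2^b\prod_jD_j^{\sigma}\prod_{i<j}(D_i^2-D_j^2)^{\epsilon_i\epsilon_j}\quad{\rm(BDI,\ CII)}.
\end{equation}
Now use the identities of Schur and Cauchy,
\begin{equation}\label{sc}
\prod_{i<j}\frac{a_i-a_j}{a_i+a_j}=\Pf\Big[\frac{a_i-a_j}{a_i+a_j}\Big],\qquad
\delta_{\sum\epsilon_j,0}\prod_{i<j}(a_i-a_j)^{\epsilon_i\epsilon_j}=\Pf\Big[\frac{\delta_{\epsilon_i,-\epsilon_j}}{a_i-a_j}\Big].
\end{equation}
For an odd number of variables the first Pfaffian is bordered by a column of ones. The weight of the imaginary points becomes $\Pf[\cE(\xi_i,\xi_j)]_{i,j\le b}$. If $b$ is odd, which happens only in CI, it is bordered by the column $e(y_j)$.

This agrees with the Pfaffian in (\ref{pf}). Indeed, if there are at least two real points, subtracting the row and column of the last but one from those of the last shows that both can be deleted. \hfill$\square$

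\medskip
By (\ref{tilt}), the PDF of the ensemble (\ref{ens}) is proportional to (\ref{pf}) with $F_0,\dots,F_{n-1}$ replaced by any basis of
$$
\mathcal V_n(t)=\{z^\sigma p(z^2)e^{-z^2/2(1+t)}:\ p\ \text{a real polynomial of degree}<n\}.
$$
The same calculation shows that class BDI with one zero mode needs no separate analysis.

\begin{cor}\label{dual}
The nonzero eigenvalues of (\ref{ens}) have the same joint law for $\fr o(n+1,n)$ as for $\fr{sp}(2n,\R)$.
\end{cor}

\noindent{\it Proof.}\quad
The functions $\Delta$ are proportional, and the real and complex blocks have the same weights. For $\fr o(n+1,n)$ the kernel of $X$ is a definite line of sign $\epsilon_0=(-1)^b$. The extra roots $y_j$ are compact exactly when $\epsilon_j=\epsilon_0$. In place of (\ref{ops}) we obtain $2^b\prod_jD_j^{\epsilon_0\epsilon_j}\prod_{i<j}(D_i^2-D_j^2)^{\epsilon_i\epsilon_j}$.

Apply the second identity (\ref{sc}), adding a last variable $a=0$ of negative sign if $b$ is odd. The result is a Pfaffian with entries $4\delta_{\epsilon,-\epsilon'}D^\epsilon D'^{\epsilon'}/(D^2-D'^2)$ and border $2\delta_{\epsilon,+}/D$. Summed over the signs, these are $4(D^2+D'^2)/(DD'(D^2-D'^2))$ and $2/D$. The sums in class CI are the same. \hfill$\square$

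\section{Generalized partition function and the correlations}

The skew inner product belonging to (\ref{pf}) is
\begin{equation}\label{ip}
\langle F,G\rangle=\int_{\Omega_{\rm a}^2}\cE(\xi,\xi')F(\xi)G(\xi')\,d\xi\,d\xi'
+i\int_{\Omega_{\rm c}}w(y)\big(F(z)G(\bar z)-F(\bar z)G(z)\big)\,dx\,dy .
\end{equation}
For a bounded function $v$ on $\Omega$, let $\langle F,G\rangle_v$ be the same expression with a factor $1+v$ inserted at each of $\xi$, $\xi'$ and $z$. The generalized partition function is
\begin{equation}\label{Z}
Z_n[v]:=\E\prod_{\rm blocks}\big(1+v(\xi)\big)=\frac{\Pf[\langle F_k,F_l\rangle_v]}{\Pf[\langle F_k,F_l\rangle]}.
\end{equation}
This follows by the argument of \cite{dB55,Si07}. With $\mathbf F=(F_0,\dots,F_{n-1})$, the numerator is the top component of the exponential of the two-form
$$
\frac12\iint(1+v(\xi))(1+v(\xi'))\cE(\xi,\xi')\,\mathbf F(\xi)\wedge\mathbf F(\xi')+i\int(1+v(z))w(y)\,\mathbf F(z)\wedge\mathbf F(\bar z).
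$$
Expanding the exponential reproduces the sum over $k$ of the integrals of (\ref{pf}) against $\prod(1+v)$.

To each $\xi\in\Omega$ attach two linear functionals,
\begin{equation}\label{ell}
\ell^1_\xi F=F(\xi),\qquad
\ell^2_\xi F=\begin{cases}\int_{\Omega_{\rm a}}\cE(\xi,\xi')F(\xi')\,d\xi',&\xi\in\Omega_{\rm a},\\[2pt]
iw(y)F(\bar z),&\xi=z\in\Omega_{\rm c}.\end{cases}
\end{equation}
Put $\cE=0$ if either argument lies in $\Omega_{\rm c}$. A basis $R_0,\dots,R_{n-1}$ of $\mathcal V_n(t)$ is called skew orthonormal if $\langle R_{2j},R_{2j+1}\rangle=1$ and all other products $\langle R_k,R_l\rangle$ with $k<l$ vanish. Given such a basis, let
$$
S_n=\sum_{j<n/2}\big(R_{2j}\otimes R_{2j+1}-R_{2j+1}\otimes R_{2j}\big).
$$

\begin{prop}\label{p2}
The correlation functions of the eigenvalue process on $\Omega$ are
\begin{equation}\label{rho}
\rho_{(k)}(\xi_1,\dots,\xi_k)=\Pf\Big[(\ell^a_{\xi_i}\otimes\ell^b_{\xi_j})S_n-\delta_{a,2}\delta_{b,2}\,\cE(\xi_i,\xi_j)\Big],
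\end{equation}
where the $2k$ rows and columns are indexed by $(i,a)$ and $(j,b)$ in lexicographic order.
\end{prop}

\noindent{\it Proof.}\quad
The argument is the standard one \cite{Ra00,BS09}. We have
$$
\langle F,G\rangle_v=\langle F,G\rangle+\int_\Omega v(\xi)\big(\ell^1_\xi F\,\ell^2_\xi G-\ell^2_\xi F\,\ell^1_\xi G\big)\,d\xi
+\iint v(\xi)v(\xi')\cE(\xi,\xi')\,\ell^1_\xi F\,\ell^1_{\xi'}G\,d\xi\,d\xi' .
$$
The function $\rho_{(k)}$ is the coefficient of $v_1\cdots v_k$ when $v=\sum v_j\delta_{\xi_j}$ is substituted in (\ref{Z}). The matrix in the numerator is then $J+L^TVL$, where $J=[\langle R_k,R_l\rangle]$ and $L=[\ell^a_{\xi_i}R_l]$. In blocks indexed by $a$ and $b$, with $\mathbf v={\rm diag}(v_j)$,
$$
V=\begin{pmatrix}\mathbf v\cE\mathbf v&\mathbf v\\-\mathbf v&0\end{pmatrix},\qquad
-V^{-1}=\begin{pmatrix}0&\mathbf v^{-1}\\-\mathbf v^{-1}&-\cE\end{pmatrix}.
$$
One has $\Pf(J+L^TVL)=v_1\cdots v_k\Pf(-V^{-1}+LJL^T)$, because the two sides have equal squares and agree at $L=0$. The coefficient of $v_1\cdots v_k$ is (\ref{rho}). \hfill$\square$

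\section{Heat flow and skew orthogonal polynomials}

If $p$ is a polynomial and $\zeta$ is a standard Gaussian variable, then
\begin{equation}\label{heat}
\big(\gamma*(pe^{-x^2/2})\big)(z)=\frac{e^{-z^2/2(1+t)}}{\sqrt{1+t}}\ \E\,p\Big(\frac z{1+t}+\sqrt{\frac t{1+t}}\,\zeta\Big).
\end{equation}
Thus $f\mapsto\gamma*f$ maps $\mathcal V_n(0)$ onto $\mathcal V_n(t)$. On $\mathcal V_n(0)$ we have the two classical skew inner products
$$
(f,g)_1=\int_0^\infty\!\!\int_0^\infty\sgn(x'-x)f(x)g(x')\,dx\,dx',\qquad
(f,g)_4=\int_0^\infty(fg'-f'g)\,dx .
$$
The next result is the counterpart of the Hermite polynomial evaluation in \cite[Theorem 1]{FN08}. There, boundary terms from the real and the complex eigenvalues cancel. Here we integrate by parts before passing to eigenvalues, so that no boundary terms arise.

\begin{thm}\label{t2}
Let $f,g\in\mathcal V_n(0)$, and put $F=\gamma*f$ and $G=\gamma*g$. For every $t>0$, the product $\langle F,G\rangle$ equals $(f,g)_1$ in the real classes and $(f,g)_4$ in the quaternion classes.
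\end{thm}

\noindent{\it Proof.}\quad
Let $\fr g$ be the algebra of the given class with $n=2$, and define on it
$$
u_t(X)=\frac{F(z_1)G(z_2)-F(z_2)G(z_1)}{(z_1z_2)^\sigma(z_2^2-z_1^2)} .
$$
This is $e^{-B(X)/2(1+t)}$ times a symmetric polynomial in $z_1^2$ and $z_2^2$, and the latter is an invariant polynomial in $X$. By Proposition \ref{p1},
$$
\int u_t\,d\mu_t=C_2\langle F,G\rangle .
$$

Let $\Box=\nabla_{\fr p}^2-\nabla_{\fr k}^2$ be the Laplacian of the form $B$. Harish-Chandra's formula \cite{HC57} states that $\Box u=\Delta^{-1}(\partial_{z_1}^2+\partial_{z_2}^2)(\Delta u)$ at regular points, for every smooth invariant function $u$. Since $F$ and $G$ solve the heat equation, $\partial_tu_t=\frac12\Box u_t$. Also $\partial_t\gamma^{\fr k}=\frac12\nabla_{\fr k}^2\gamma^{\fr k}$. Therefore
$$
\frac d{dt}\int u_t\,d\mu_t=\frac12\int_{\fr g}\Big(\gamma^{\fr k}\,\nabla_{\fr p}^2u_t-\gamma^{\fr k}\,\nabla_{\fr k}^2u_t+u_t\,\nabla_{\fr k}^2\gamma^{\fr k}\Big)dX=0 .
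$$
The partial integrations are valid because each term is a polynomial times the Gaussian density of (\ref{ens}).

It remains to let $t\to0$ in (\ref{ip}). Rescale all imaginary parts by $\sqrt t$; dominated convergence then applies by (\ref{heat}). In the real classes the terms involving $\Omega_{\rm i}$ are $O(\sqrt t)$, and the integral over $\Omega_{\rm r}^2$ tends to $(f,g)_1$. In the quaternion classes the integral over $\Omega_{\rm i}^2$ tends to $f(0)g(0)\iint\cE$, which vanishes by anti-symmetry. On $\Omega_{\rm c}$ we use
$$
i\big(F(z)G(\bar z)-F(\bar z)G(z)\big)=2y\,(FG'-F'G)(x)+O(y^3).
$$
The integral $\int_0^\infty2y\,w(y)\,dy$ equals $t$ in the real classes and $1$ in the quaternion classes. So the complex term tends to $0$ and to $(f,g)_4$ respectively. \hfill$\square$

\medskip
We shall also need three conserved linear functionals:
\begin{equation}\label{lin}
\begin{aligned}
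&\int_0^\infty F=\int_0^\infty f,\qquad \int_{\Omega_{\rm i}}\gamma(y)F(\xi)\,d\xi=f(0)&&(\sigma=0),\\
&\int_0^\infty F+\int_{\Omega_{\rm i}}e(y)F(\xi)\,d\xi=\int_0^\infty f&&(\sigma=1).
\end{aligned}
\end{equation}
The first is conservation of mass and the second is the inversion formula for the heat flow. In the third, partial integration shows that the two terms on the left have $t$-derivatives $-F'(0)/2$ and $F'(0)/2$, and one lets $t\to0$.

Theorem \ref{t2} reduces the construction of the $R_l$ to the Laguerre ensembles, where the answer is classical \cite{AFNV00}. We derive it in the form needed below. Let $\nu=\sigma$ in the real classes and $\nu=1-\sigma$ in the quaternion classes. The functions
$$
\varphi_l(x)=\sqrt{l!/(l+\nu)!}\ x^\nu L_l^\nu(x^2)e^{-x^2/2},\qquad l\ge0,
$$
form an orthonormal basis of $L^2((0,\infty),2x\,dx)$. The Laguerre recurrences give
\begin{equation}\label{rec}
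\chi_l:=-(x\varphi_l)'=c_l\varphi_{l-1}-c_{l+1}\varphi_{l+1},\qquad c_l=\sqrt{l(l+\nu)} .
\end{equation}

\begin{cor}\label{sop}
A skew orthonormal basis for (\ref{ip}) is $R_l=\gamma*r_l$, where
$$
\begin{aligned}
&r_{2j}=\varphi_{2j},&&r_{2j+1}=\chi_{2j}&&\text{in the real classes},\\
&r_{2j}(x)=\int_x^\infty\varphi_{2j+\sigma},\quad&&r_{2j+1}(x)=x\varphi_{2j+\sigma}(x)\quad&&\text{in the quaternion classes}.
\end{aligned}
$$
\end{cor}

\noindent{\it Proof.}\quad
Since $x\varphi_l$ vanishes at $0$ and at $\infty$, we have $(f,\chi_l)_1=\int_0^\infty2xf\varphi_l\,dx$. Hence $(\varphi_k,\chi_l)_1=\delta_{kl}$, and $(\chi_k,\chi_l)_1=0$ for $k-l$ even. For $k-l$ odd, (\ref{rec}) gives $c_{l+1}(\varphi_k,\varphi_{l+1})_1=c_l(\varphi_k,\varphi_{l-1})_1$. Starting from $(\varphi_k,\varphi_k)_1=0$, we find that $(\varphi_k,\varphi_l)_1=0$ for $k-l$ even. Thus the pairs $(\varphi_k,\chi_k)$, with $k$ of a fixed parity, are skew orthonormal for $(\cdot,\cdot)_1$. This settles the real classes.

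For the quaternion classes, partial integration shows that $f\mapsto\int_x^\infty f$ carries $(\cdot,\cdot)_1$ to $(\cdot,\cdot)_4$. By (\ref{rec}), $\int_0^\infty\varphi_k$ vanishes exactly when $k$ is odd, and in that case $\varphi_k$ is a combination of $\chi_0,\chi_2,\dots,\chi_{k-1}$. Hence $r_l\in\mathcal V_{l+1}(0)$ in CII. In DIII the same inclusion is immediate. \hfill$\square$

\section{Hard edge asymptotics of the correlations}

In the normalization (\ref{ens}) the eigenvalue spacing is of order one. The hard edge limit is therefore the limit $n\to\infty$ with $t$ and the points $\xi_j$ fixed. It cannot be taken under the integral in (\ref{ell}), because distant parts of the spectrum contribute. We instead move the functionals back to $t=0$, where the kernel is a probability.

\subsection{The kernel at the Hermitian end}

For $N\ge2$ define
$$
T_N=\sum_{\substack{0\le k\le N-2\\ k\equiv N\ ({\rm mod}\ 2)}}(\varphi_k\otimes\chi_k-\chi_k\otimes\varphi_k),\qquad
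Q_N(x,x')=\int_x^\infty\!\!\int_{x'}^\infty T_N(u,u')\,du'\,du .
$$
Let $0<x_1<\dots<x_N$ have density proportional to $\det[\varphi_{l-1}(x_j)]$. These points are the singular values of an $N\times(N+\nu)$ standard real Gaussian matrix. Put
$$
s(x)=(-1)^{\#\{j:\,x_j>x\}} .
$$
Parity variables of this kind are used for real Ginibre eigenvalues in \cite{TZ14}. Formula (\ref{Q}) below is related to the decimation identities of \cite{FR01}.

\begin{lemma}\label{l1}
For $0\le x<x'$,
\begin{equation}\label{Q}
Q_N(x,x')=\tfrac14\,\E\,(1+s(x))(1-s(x')) .
\end{equation}
As $N\to\infty$, both $\E s(x)$ and $\E s(x)s(x')$ tend to zero weak-$*$ in $L^\infty$. Consequently $|Q_N|\le1$ and $Q_N\to\frac14\sgn(x'-x)$ weak-$*$. Along even $N$ one also has $Q_N(0,\cdot)\to\frac12$ weak-$*$.
\end{lemma}

\noindent{\it Proof.}\quad
For a bounded anti-symmetric function $a$, de Bruijn's formula \cite{dB55} reads
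\begin{equation}\label{db}
\E\Pf\big[\sgn(x_j-x_i)+\delta\,a(x_i,x_j)\big]
=\frac{\Pf\big[(\varphi_k,\varphi_l)_1+\delta\iint a\,\varphi_k\otimes\varphi_l\big]}{\Pf[(\varphi_k,\varphi_l)_1]} .
\end{equation}
For odd $N$ the Pfaffians are bordered by $1$ on the left and by $\int\varphi_k$ on the right. For even $N$ the pairs in $T_N$ form a skew orthonormal basis of the span of $\varphi_0,\dots,\varphi_{N-1}$. For odd $N$ they form one of the subspace of functions with zero integral, and the bordered Pfaffian is a fixed multiple of the Pfaffian on that subspace. In both cases the derivative at $\delta=0$ gives
$$
\E\sum_{i<j}(-1)^{i+j-1}a(x_i,x_j)=\frac12\iint a\,T_N .
$$
Take $a=1_{(x,\infty)}\otimes1_{(x',\infty)}-1_{(x',\infty)}\otimes1_{(x,\infty)}$. The right side is $Q_N(x,x')$. The sum on the left runs over $x<x_i<x'<x_j$. It equals $1$ if both $(x,x')$ and $(x',\infty)$ contain an odd number of points, and $0$ otherwise. This proves (\ref{Q}). With $C_N(x,x')=\E s(x)s(x')$ we may write it, for all $x\ne x'$, as
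\begin{equation}\label{Q2}
4Q_N(x,x')=\sgn(x'-x)\big(1-C_N(x,x')\big)+\E s(x)-\E s(x') .
\end{equation}

By (\ref{rec}),
$$
T_N=\sum_{l=1}^{N-1}c_l(\varphi_l\otimes\varphi_{l-1}-\varphi_{l-1}\otimes\varphi_l).
$$
Let $g,h\in C_c^\infty(0,\infty)$. The Laguerre differential equation shows that $\int g\varphi_l$ and $\int h\varphi_l$ decay faster than any power of $l$. Using Parseval's identity we obtain
$$
\iint Q_N\,g'\otimes h'=\iint T_N\,g\otimes h\ \longrightarrow\ \sum_{l\ge0}\int g\varphi_l\int xh'\varphi_l=\frac12\int gh' .
$$
The limit equals $\frac14\iint\sgn(x'-x)g'(x)h'(x')$.

Let $C$ be the weak-$*$ limit of $C_N$ along a subsequence. By (\ref{Q2}), the function $\sgn(x'-x)C(x,x')$ annihilates every $g'\otimes h'$. Being bounded and anti-symmetric, it equals $\theta(x')-\theta(x)$ almost everywhere, for some bounded $\theta$. Divide a bounded interval $I$ into $M$ equal parts $I_1,\dots,I_M$. Along the subsequence,
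$$
\lim\E\Big(\int_Is\Big)^2\le M\sum_{k=1}^M\lim\E\Big(\int_{I_k}s\Big)^2
\le M\iint_{x,x'\in I,\ |x-x'|\le|I|/M}|\theta(x')-\theta(x)|\,dx\,dx' .
$$
The right side tends to zero as $M\to\infty$, by continuity of translation in $L^1$. Every subsequence has a further subsequence of this kind, so $\int_Is\to0$ in mean square for each $I$. By the Cauchy--Schwarz inequality, the integrals of $\E s$ over intervals and of $C_N$ over rectangles tend to zero. Both functions are bounded by $1$, so they tend to zero weak-$*$. The remaining claims follow from (\ref{Q2}), and from $s(0)=1$ for even $N$. \hfill$\square$

\subsection{The functionals at the Hermitian end}

For $F=\gamma*f$ put $\Phi(x)=\int_x^\infty f$ in the real classes and $\Phi=f$ in the quaternion classes. By Corollary \ref{sop}, the map $F\mapsto\Phi$ takes $S_n$ to $Q_n$, except that in CII it takes $S_n$ to $Q_{n+1}$. We now express the functionals (\ref{ell}) in terms of $\Phi$.

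Let $\kappa=e$ in the real classes and $\kappa=-\gamma'$ in the quaternion classes. For $x>0$ define
\begin{align}
g_z(x)&=\gamma(z-x)+(-1)^\sigma\gamma(z+x),\label{g}\\
h_y(x)&=4t\,{\rm Re}\Big(i^{-\sigma}\gamma(x-iy)\int_\R\frac{\kappa(y-b)\gamma(y+b)}{ix-b}\,db\Big).\label{h}
\end{align}
The integral in (\ref{h}) is the Cauchy transform of a Schwartz function. So $h_y$ is smooth on $[0,\infty)$ and decays rapidly with its derivatives, uniformly for bounded $y$. Define $g^1_\xi$ and $g^2_\xi$ by the table
$$
\begin{array}{c|ccc}
\xi&z=x+iy\in\Omega_{\rm c}&u\in\Omega_{\rm r}&(y,\epsilon)\in\Omega_{\rm i}\\ \hline
g^1_\xi&g_z&g_u&i^{-\sigma}g_{iy}\\[2pt]
g^2_\xi&iw(y)g_{\bar z}&2\int_u^\infty g_v\,dv-1&h_y
\end{array}
$$
Let $d^a_\xi=0$, except that $d^2_{(y,\epsilon)}$ equals $e(y)$ in CI and $-\gamma(y)$ in DIII. Finally put
\begin{equation}\label{P}
P^a_\xi(x)=d^a_\xi+g^a_\xi(x)\quad\text{(real classes)},\qquad
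P^a_\xi(x)=d^a_\xi+\int_0^xg^a_\xi\quad\text{(quaternion classes)}.
\end{equation}
Each $P^a_\xi$ has an integrable derivative and is independent of $n$.

\begin{lemma}\label{l2}
For all $\xi\in\Omega$ and $a=1,2$,
\begin{equation}\label{rep}
\ell^a_\xi F=P^a_\xi(0)\Phi(0)+\int_0^\infty(P^a_\xi)'(x)\,\Phi(x)\,dx .
\end{equation}
\end{lemma}

\noindent{\it Proof.}\quad
After a partial integration in the real classes, the claim is that
$$
\ell^a_\xi F=d^a_\xi\Phi(0)+\int_0^\infty g^a_\xi f\,dx .
$$
For $a=1$, and for $\xi\in\Omega_{\rm c}$, this is the definition of $\gamma*f$. For a real point $u$, (\ref{lin}) gives $\ell^2_uF=2\int_u^\infty F-\int_0^\infty f$, as required.

Let $\xi=(y,\epsilon)$, and write $\phi(y')=i^{-\sigma}F(iy')$. The sum of (\ref{E}) over $\epsilon'$ has the partial fraction expansion
\begin{equation}\label{pfrac}
2D^{\mp1}\Big(\frac1{D-D'}+\frac{(-1)^\sigma}{D+D'}\Big)+
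\begin{cases}2/(DD')&{\rm(CI)},\\-2&{\rm(DIII)},\\0&{\rm(BDI,\ CII)},\end{cases}
\end{equation}
with the upper sign in the real classes. This symbol is anti-symmetric in $D$ and $D'$. It therefore applies for $y<y'$ too, provided $(D-D')^{-1}$ is then read as $-(D'-D)^{-1}$. By (\ref{lin}), the last term contributes $d^2_\xi\Phi(0)$, when combined in CI with the integral over $\Omega_{\rm r}$.

We have $D^{\mp1}\gamma=\kappa$. The term with $D+D'$ at $y'$ equals the term with $D-D'$ at $-y'$, and $\phi(-y')=(-1)^\sigma\phi(y')$. So the first part of (\ref{pfrac}) contributes
\begin{equation}\label{two}
2\int_{-\infty}^0\!db\,\kappa(y-b)\int_{-\infty}^y\gamma(y'+b)\phi(y')\,dy'
-2\int_0^\infty\!db\,\kappa(y-b)\int_y^\infty\gamma(y'+b)\phi(y')\,dy' .
\end{equation}
Now
$$
\gamma(y'+b)\phi(y')=i^{-\sigma}\gamma(b)\int_\R f(x)\gamma(x)e^{(ix-b)y'/t}\,dx .
$$
For fixed $b\ne0$ we may integrate over $y'$ first. Both terms of (\ref{two}) then produce the factor $te^{(ix-b)y/t}/(ix-b)$, so (\ref{two}) equals
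$$
2t\,i^{-\sigma}\iint_{\R^2}f(x)\gamma(x-iy)\,\frac{\kappa(y-b)\gamma(y+b)}{ix-b}\,dx\,db .
$$
This converges absolutely, since $1/|ix-b|$ is locally integrable in the plane. Combining $x$ and $-x$ gives $\int_0^\infty h_yf\,dx$. \hfill$\square$

\subsection{The limiting correlations}

For functions on $[0,\infty)$ with integrable derivative define
\begin{equation}\label{br}
[P,\tilde P]=\frac14\int_0^\infty(P\tilde P'-P'\tilde P)\,dx+\frac14\big(P(0)\tilde P(\infty)-P(\infty)\tilde P(0)\big).
\end{equation}

\begin{thm}\label{t3}
Fix $t>0$ and one of the classes CI, BDI, DIII, CII. For every $k$ and all $\xi_1,\dots,\xi_k\in\Omega$ representing distinct eigenvalues,
\begin{equation}\label{lim}
\lim_{n\to\infty}\rho_{(k)}(\xi_1,\dots,\xi_k)=
\Pf\begin{bmatrix}[P^1_{\xi_i},P^1_{\xi_j}]&[P^1_{\xi_i},P^2_{\xi_j}]\\[3pt]
[P^2_{\xi_i},P^1_{\xi_j}]&[P^2_{\xi_i},P^2_{\xi_j}]-\cE(\xi_i,\xi_j)\end{bmatrix}_{i,j=1}^k .
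\end{equation}
The eigenvalues, together with the Krein signatures of the imaginary ones, converge in distribution to the Pfaffian point process with these correlations. The process for general $t$ is that for $t=1$ dilated by $\sqrt t$.
\end{thm}

\noindent{\it Proof.}\quad
Let $n$ be even; odd $n$ is treated in Section \ref{odd}. Consider two of the functionals, and let $P$ and $\tilde P$ be their functions (\ref{P}). By Lemma \ref{l2}, their value on $S_n$ is the integral of $Q_N$ against the product of the finite measures $P(0)\delta_0+P'dx$ and $\tilde P(0)\delta_0+\tilde P'dx$. Here $N$ is even, except in CII, where $P(0)=\tilde P(0)=0$. By Lemma \ref{l1} this value tends to
\begin{equation}\label{br2}
\frac14\iint\sgn(x'-x)P'(x)\tilde P'(x')\,dx\,dx'+\frac12\big(P(0)\tilde P(\infty)-P(\infty)\tilde P(0)\big).
\end{equation}
Partial integration identifies (\ref{br2}) with (\ref{br}). Proposition \ref{p2} now gives (\ref{lim}).

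Since $|Q_N|\le1$, the entries in (\ref{rho}) are bounded on bounded subsets of $\Omega$, uniformly in $n$. Hadamard's inequality gives $\rho_{(k)}\le(Ck)^{k/2}$ there. Hence the series $Z_n[v]=\sum_k\frac1{k!}\int v^{\otimes k}\rho_{(k)}$ may be passed to the limit term by term, for every bounded $v$ of bounded support. This proves convergence in distribution. The last assertion follows on rescaling all variables by $\sqrt t$ in (\ref{w}), (\ref{E}) and (\ref{g})--(\ref{P}). \hfill$\square$

\medskip
Taking $v=-1$ on the eigenvalues of modulus less than $r$, and $v=0$ elsewhere, gives the limiting law of the smallest modulus as a convergent Fredholm Pfaffian series. This is one of the statistics simulated in \cite{XSK24}.

\subsection{Explicit forms}

The correlations between complex eigenvalues involve only $S_\infty(z,z')=\lim S_n(z,z')$. In the real classes this is $\frac14\int_0^\infty(g_zg_{z'}'-g_z'g_{z'})\,dx$. The Gaussian integrals give
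\begin{equation}\label{Sr}
S_\infty(z,z')=\frac1{8t\sqrt{\pi t}}\Big((z'-z)e^{-(z'-z)^2/4t}\erf\frac{z'+z}{2\sqrt t}
+(-1)^\sigma(z'+z)e^{-(z'+z)^2/4t}\erf\frac{z'-z}{2\sqrt t}\Big).
\end{equation}
In the quaternion classes
$$
S_\infty(z,z')=\frac14\int_0^\infty\!\!\int_0^\infty\sgn(x'-x)g_z(x)g_{z'}(x')\,dx\,dx' .
$$
In DIII this unfolds to an integral of $\sgn(x'-x)\sgn(x'+x)$ over the whole plane, which factorizes:
\begin{equation}\label{Sq}
S_\infty(z,z')=\frac14\erf\frac{z'-z}{2\sqrt t}\,\erf\frac{z'+z}{2\sqrt t}.
\end{equation}

The limiting density of complex eigenvalues is $\rho^{\rm c}_{(1)}(z)=iw(y)S_\infty(z,\bar z)$. For $t=1$, (\ref{Sr}) gives the formula stated in the Introduction, and (\ref{Sq}) gives
$$
\rho^{\rm c}_{(1)}(x+iy)=\frac{y\,e^{-y^2}}{2\sqrt\pi}\,\erfi y\,\erf x\qquad{\rm(DIII)}.
$$
In class CI the density vanishes linearly at both axes, as was observed in \cite{Be13}. As $z$ and $z'$ move out together along the real axis, (\ref{Sr}) and (\ref{Sq}) reduce, up to normalization, to the bulk kernels of the real and quaternion Ginibre ensembles \cite{FN08,Ka02}.

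For a real point $u$ we have $(P^2_u)'(x)=2\gamma(u-x)-2(-1)^\sigma\gamma(u+x)$ and $P^2_u(\infty)=1$. So the limiting density of real eigenvalues is
$$
\rho^{\rm r}_{(1)}(u)=[P^1_u,P^2_u]=\frac{\erf(u/\sqrt t)}{2\sqrt{\pi t}}+(1-\sigma)\frac{e^{-u^2/2t}}{\sqrt{2\pi t}}\erfc\frac u{\sqrt{2t}} .
$$
At the origin it vanishes in class CI, and is $\sqrt2$ times its bulk value in class BDI. In all four classes the limiting density of imaginary eigenvalues is $2[P^1_{(y,+)},P^2_{(y,+)}]$, shared equally between the two signatures.

\subsection{The case of odd $n$}\label{odd}

Odd $n$ occurs in CI, BDI and DIII. Adjoin to $\Omega_{\rm a}$ a point $*$ of unit mass which is always occupied, and at which the functions in $\mathcal V_n(t)$ vanish. Put $\cE(x,*)=1$ for real $x$. Let $\cE((y,\epsilon),*)$ be $e(y)$ in CI, $0$ in BDI and $\gamma(y)$ in DIII. Adjoin to $\mathcal V_n(t)$ the indicator function $F_*$ of the point $*$. The proofs of Propositions \ref{p1} and \ref{p2} then apply with $n+1$ in place of $n$. By (\ref{lin}), $\langle F,F_*\rangle=\Phi(0)$ in all three classes.

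Let $F_\circ\in\mathcal V_n(t)$ be the function with
$$
\Phi_\circ(x)=\int_x^\infty\varphi_{n-1}\Big/\int_0^\infty\varphi_{n-1}.
$$
By Theorem \ref{t2} and the proof of Corollary \ref{sop}, it is skew orthogonal to all of $\mathcal V_n(t)$. The kernel is thus the sum of two parts. One is carried to $Q_n$ by $F\mapsto\Phi$, and now $Q_n(0,\cdot)=0$. The other is $F_\circ\otimes F_*-F_*\otimes F_\circ$. Perturbing the border in (\ref{db}) by a multiple of $1_{(x,\infty)}$ gives
$$
\Phi_\circ(x)=\E\sum_{j:\,x_j>x}(-1)^{n-j}=\tfrac12\big(1-\E s(x)\big).
$$
This is bounded by $1$ and tends to $\frac12$ weak-$*$, by Lemma \ref{l1}.

Take two functionals with functions $P,\tilde P$, and let $\beta,\tilde\beta$ be their values on $F_*$. Their value on the kernel tends to
$$
\frac14\iint\sgn(x'-x)P'(x)\tilde P'(x')\,dx\,dx'
+\frac12\big(P(0)+P(\infty)\big)\tilde\beta-\frac12\big(\tilde P(0)+\tilde P(\infty)\big)\beta .
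$$
From (\ref{P}), every functional has $\beta=P(\infty)$ in the real classes and $\beta=-P(0)$ in DIII. Either substitution gives (\ref{br2}). The uniform bounds are as before, and the proof of Theorem \ref{t3} is complete.

\end{document}
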